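\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ex}[Tm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\newcommand{\sU}{\mathscr U}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\ind}{\operatorname{ind}}
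\newcommand{\sq}{\operatorname{sq}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\step}[2]{\par\medskip\noindent STEP #1: {\sl #2}\par\medskip}

\title[Generalized Schur functions without the equal index condition]
{Slice hyperholomorphic generalized Schur functions without the equal
index condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The realization theorem for slice hyperholomorphic generalized Schur
functions assumes that the two coefficient spaces have the same finite
negative index. We solve the realization problem for arbitrary Krein
coefficient spaces. First we describe all functions whose kernel has
$\kappa$ negative squares, in terms of a coisometric operator matrix with
state space of index $\kappa$ and a free function. Then we prove that the
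least index of a coisometric realization of the function itself is
$\kappa+\delta$, where $\delta$ is the dimension of the span of its backward
shifts modulo the associated de Branges--Rovnyak space. Finally we find, for
every pair of signature matrices, all the values which $(\kappa,\delta)$ can
take.
\end{abstract}
\maketitle
\tableofcontents
\parindent 0cm
\parskip 4pt

\section{Introduction}

Schur functions of a complex variable are exactly the functions
$D+zC(I-zA)^{-1}B$ built from a coisometric operator matrix with a Hilbert
state space. This theorem goes back to de Branges and Rovnyak \cite{dbr}.
Kernels with a finite number of negative squares lead to Pontryagin state
spaces; see the work of Krein and Langer \cite{kl} and the book \cite{adrs}.
We are concerned with the slice hyperholomorphic version, due to Alpay,
Colombo and Sabadini \cite{acs1,acs}, which we now recall.

Let $J_1\in\HH^{M\times M}$ and $J_2\in\HH^{N\times N}$ be signature
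matrices, and let $\Theta$ be an $\HH^{N\times M}$-valued function, slice
hyperholomorphic near the origin. Writing $\dagger$ for the conjugate
transpose, consider the kernel
\begin{equation}\label{kernel}
\sum_{\ell=0}^\infty p^\ell\bigl(J_2-\Theta(p)J_1\Theta(q)^\dagger\bigr)
\overline q^{\,\ell}.
\end{equation}
Suppose that $J_1$ and $J_2$ have the same number of negative eigenvalues:
\begin{equation}\label{equal}
\sq_-J_1=\sq_-J_2.
\end{equation}
Then, by \cite[Theorem 9.2]{acs}, the kernel \eqref{kernel} has $\kappa$
negative squares if and only if
\begin{equation}\label{real}
\Theta(p)=D+pC\star(I-pA)^{-\star}B,
\end{equation}
where $A$ acts in a Pontryagin space $\sP$ of index $\kappa$, the pair
$(C,A)$ is observable, and
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a coisometry
from $\sP\oplus\HH^M_{J_1}$ to $\sP\oplus\HH^N_{J_2}$.

This result was followed by Krein--Langer factorizations
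\cite{acs3,acs4} and by a version for operator-valued functions in the
half-space \cite{acls}; see also the book \cite{book}. There the coefficient
spaces still have equal finite negative indices. The same assumption is made
in the complex theory of \cite{adrs} and in more recent work on passive
realizations \cite{lil}. It is what allows one to use Shmulyan's theorem on
densely defined contractive relations. Realizations in Krein state spaces
need no hypothesis on the kernel, but come with no bound on the index; see
\cite{cdls} and, for the quaternionic setting and kernels of Carath\'eodory
type, \cite{acsk}.

In this paper we drop \eqref{equal}. We allow $\Theta$ to act between
arbitrary Krein spaces $\sU$ and $\sY$, whose negative indices may be
different or infinite. There are three main results.

The first one, Theorem \ref{tmA}, describes the whole class. The kernel has
at most $\kappa$ negative squares if and only if, for some decomposition
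$\sU=\sU'\oplus\sE$ with $\sE$ negative and $\ind_-\sU'=\ind_-\sY$,
\begin{equation}\label{introA}
\Theta=\begin{pmatrix}\Sigma_1+F\star\Sigma_2&F\end{pmatrix}.
\end{equation}
Here $F$ is an \emph{arbitrary} function slice hyperholomorphic near $0$, and
$\left(\begin{smallmatrix}\Sigma_1\\\Sigma_2\end{smallmatrix}\right)$ has an
observable coisometric realization of index at most $\kappa$. Under
\eqref{equal} the space $\sE$ is trivial, and we get back the theorem of
\cite{acs}.

The second one, Theorem \ref{tmB}, gives the least index $\mu(\Theta)$ of a
coisometric realization \eqref{real} of $\Theta$ itself. Let $\sP(\Theta)$ be
the reproducing kernel Pontryagin space of the kernel, and let $R_0$ be the
backward shift. Then
\[
\mu(\Theta)=\kappa+\delta,\qquad
\delta=\dim\frac{\sP(\Theta)+\spa\{R_0^j\Theta u:\ j\ge1,\ u\in\sU\}}
{\sP(\Theta)}.
\]
This number is also the number of negative squares of an explicit
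perturbation of the kernel. An observable coisometric realization exists
precisely when $\delta=0$.

The third one, Theorem \ref{tmC}, lists the possible pairs $(\kappa,\delta)$
for all $J_1$ and $J_2$. If $\sq_-J_1<\sq_-J_2$ the class is empty. If
$\sq_-J_1>\sq_-J_2$ every pair occurs, including those with $\delta=\infty$,
except that for $(J_1,J_2)=(-I,I)$ exactly $(0,0)$ and $(0,\infty)$ occur.
Thus the original statement fails for every pair of unequal indices for which
the class is not empty. Our proofs apply without change to complex scalars,
and as far as we know the three theorems are new in that case too.

Several of the tools come from earlier work. The linear relation from which
we start is the one used in \cite{adrs,acs}. Formula \eqref{introA} is a
factorization in the spirit of Leech's theorem \cite{leech}; indefinite
factorization theorems of this kind are obtained by realization methods in
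\cite{adrs2,acdr}. We need a factor which has the right index and is
hyperholomorphic at the origin, with no side condition, and for this the
space $\sE$ must be adapted to $\Theta$ (Remark \ref{rkE}). In place of
Shmulyan's theorem we use maximal semidefinite subspaces, as in the approach
of Ball and Helton to interpolation \cite{bh}. The idea of deciding only
afterwards which variables are inputs is that of the state/signal systems of
Arov and Staffans \cite{arst}.

Six sections follow. Sections \ref{secK} and \ref{secN} contain what we need
on Krein spaces and on negative squares, and Section \ref{secR} contains two
standard lemmas on realizations. Formula \eqref{introA} is proved in Section
\ref{secA}, and the least index is computed in Section \ref{secB}. Section
\ref{secM} deals with matrix-valued functions, and in particular with the
finite dimensional case.

\section{Quaternionic Krein spaces}\label{secK}

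Vector spaces are right vector spaces over $\HH$, and Hermitian forms satisfy
$[va,wb]=\overline b[v,w]a$. Dimensions take values in
$\mathbb N_0\cup\{\infty\}$. A Krein space is an orthogonal direct sum
$\sK=\sK_+\oplus\sK_-$ in which $(\sK_\pm,\pm[\cdot,\cdot])$ are Hilbert
spaces. Such a fundamental decomposition defines components $v_\pm$, a
symmetry $\sigma v=v_+-v_-$ and a Hilbert norm $\|v\|^2=[\sigma v,v]$. We put
$\ind_\pm\sK=\dim\sK_\pm$. If $\ind_-\sK=\kappa<\infty$, then $\sK$ is a
Pontryagin space of index $\kappa$.

The symbols $*$ and $\perp$ refer to the indefinite forms, and $\dagger$
denotes a Hilbert space adjoint. A bounded operator $T$ is a contraction if
$[Tv,Tv]\le[v,v]$ for all $v$, an isometry if $T^*T=I$, and a coisometry if
$TT^*=I$.

We use the following standard facts. See \cite{ai,bognar} for indefinite
inner product spaces over $\mathbb C$, and \cite{as3,book} for the
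quaternionic case.
\begin{itemize}
\item[(K1)] Each nonnegative subspace lies in a maximal one. The maximal
nonnegative subspaces $\sL$ are the graphs of the Hilbert space contractions
from $\sK_+$ to $\sK_-$. For such a subspace, $\sL^\perp$ is nonpositive and
$\sL^{\perp\perp}=\sL$. By the Cauchy--Schwarz inequality, every neutral
vector of $\sL$ lies in $\sL^\perp$. The same holds with the signs reversed.
\item[(K2)] If $T$ is an isometry into $\sK$, then
$\sK=\ran T\oplus\ker T^*$, and $\ker T^*$ is a Krein space. The graph of an
operator from $\sK_-$ to $\sK_+$ of norm less than $1$ is the negative part
of a fundamental decomposition.
\item[(K3)] In any dense subspace of $\sK$, the supremum of the dimensions of
the strictly negative subspaces is $\ind_-\sK$. If this index is finite, any
strictly negative subspace of that dimension is the negative part of a
fundamental decomposition.
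\item[(K4)] A bounded operator is called semi-Fredholm if its range is closed
and its kernel or cokernel is finite dimensional. This property and the
Fredholm index $\dim\ker-\operatorname{codim}\ran\in\mathbb Z\cup\{\pm\infty\}$
are stable under finite rank perturbations.
\end{itemize}
Fact (K4), the closed graph theorem and the functional calculus for bounded
self-adjoint operators are obtained by passing to the underlying real Hilbert
spaces.

\section{Negative squares}\label{secN}

From now on $\sU$ and $\sY$ are Krein spaces with fixed fundamental
decompositions. An $\mathbf L(\sU,\sY)$-valued function slice
hyperholomorphic near $0$ is a series
\[
\Theta(p)=\sum_{n=0}^\infty p^n\Theta_n,\qquad
\Theta_n\in\mathbf L(\sU,\sY),\quad \|\Theta_n\|\le cr^{-n},
\]
for some $c>0$ and $r\in(0,1)$. The $\star$-product is the convolution of
the coefficients; at real points it is the pointwise product. To evaluate a
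series at nonreal points we give $\sY$ the left multiplication defined by
orthonormal bases of $\sY_\pm$, so that $[pv,w]=[v,\overline pw]$. Nothing
below depends on this choice. For a series $f=\sum p^nf_n$ we set
$R_0f=\sum p^nf_{n+1}$. We also set $\iota_0=1$ and $\iota_n=0$ for $n\ge1$.

The kernel of $\Theta$ is
\[
K_\Theta(p,q)=\sum_{\ell=0}^\infty p^\ell(I-\Theta(p)\Theta(q)^*)
\overline q^{\,\ell}=\sum_{m,n\ge0}p^mK_{mn}\overline q^{\,n}.
\]
Its coefficients are determined by
\begin{equation}\label{stein}
K_{mn}-K_{m-1,n-1}=\iota_m\iota_nI-\Theta_m\Theta_n^*,
\end{equation}
where terms with a negative index are zero. Hence
$\|K_{mn}\|\le c'r^{-m-n}$. The next lemma is well known in the complex case;
compare \cite{acdr}.

\begin{La}\label{coef}
Let $K(p,q)=\sum p^mK_{mn}\overline q^{\,n}$ be any kernel with
$K_{mn}^*=K_{nm}\in\mathbf L(\sY)$ and $\|K_{mn}\|\le cr^{-m-n}$, and let
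$0<\rho\le r$. The number of negative squares of $K$ is the same in the ball
$|p|<\rho$ and in the interval $(-\rho,\rho)$. It equals the number of
negative squares of the form
\[
Q(v,w)=\sum_{m,n}[K_{mn}v_n,w_m]
\]
on finitely supported sequences in $\sY$. We denote it by $\sq_-K$.
\end{La}

\begin{proof}
For points $p_i$ of the ball and vectors $c_i\in\sY$, the matrix
$([K(p_i,p_j)c_j,c_i])$ is the limit of the $Q$-Gram matrices of the
truncations of the sequences $(\overline{p_j}^{\,n}c_j)_n$. On the other
hand, take divided differences at real nodes tending to $0$. They exhibit
each $Q$-Gram matrix as a limit of Gram matrices of the form defined by $K$
on the interval. The number of negative eigenvalues is lower semicontinuous,
and the interval lies in the ball. So the three numbers agree.
\end{proof}

\begin{Dn}
We put $\kappa(\Theta)=\sq_-K_\Theta$. For $\kappa\in\mathbb N_0$, the class
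$\sS_\kappa(\sU,\sY)$ consists of the functions with $\kappa(\Theta)=\kappa$.
\end{Dn}

Let $\HH^N_J$ denote $\HH^N$ with the form $w^\dagger Jv$. If
$\sU=\HH^M_{J_1}$ and $\sY=\HH^N_{J_2}$, then
$\Theta_n^*=J_1\Theta_n^\dagger J_2$, and the coefficients of \eqref{kernel}
are $K_{mn}J_2$. By the lemma, $\kappa(\Theta)$ is then the number of
negative squares of \eqref{kernel}.

Let $\Theta\in\sS_\kappa(\sU,\sY)$. Dividing by the isotropic part of $Q$ and
completing, we get a Pontryagin space $\sP(\Theta)$ of index $\kappa$ and
linear maps $k_n:\sY\to\sP(\Theta)$, whose ranges span a dense subspace, with
\[
[k_nv,k_mw]=[K_{mn}v,w].
\]
Each $k_n$ is closed, hence bounded. We identify $f\in\sP(\Theta)$ with the
series whose coefficients are $f_n=k_n^*f$. Then $k_nv=\sum_mp^mK_{mn}v$. By
(K3) we can choose $\sP(\Theta)_-$ inside the span of finitely many vectors
$k_nv$. Since $\|f\|^2=[f,f]+2\|f_-\|^2$, there are then $c$ and $n_0$ such
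that
\begin{equation}\label{norm}
\|f\|^2\le[f,f]+c\sum_{n\le n_0}\|f_n\|^2,\qquad f\in\sP(\Theta).
\end{equation}
In particular $\|k_n\|=O(r^{-n})$. So the elements of $\sP(\Theta)$ converge
for $|p|<r$, and $\sP(\Theta)$ is the usual reproducing kernel Pontryagin
space of $K_\Theta$.

\begin{Dn}
Let $\sR(\Theta)$ be the linear span of the series $R_0^j\Theta u$ with
$j\ge1$ and $u\in\sU$. If $\kappa(\Theta)<\infty$, the defect of $\Theta$ is
\[
\delta(\Theta)=\dim\bigl((\sP(\Theta)+\sR(\Theta))/\sP(\Theta)\bigr).
\]
For $0<\varepsilon<r^2$, and with $\sigma$ the symmetry of $\sU$, we put
\[
K^\varepsilon_\Theta(p,q)=K_\Theta(p,q)-\sum_{j=1}^\infty\varepsilon^j
(R_0^j\Theta)(p)\,\sigma\,(R_0^j\Theta)(q)^*.
\]
\end{Dn}

Lemma \ref{coef} applies to $K_\Theta^\varepsilon$, and the corresponding
form satisfies
\begin{equation}\label{Qeps}
Q^\varepsilon(v,v)=Q(v,v)-\sum_{j=1}^\infty\varepsilon^j
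\Bigl\|\sum_n\Theta_{n+j}^*v_n\Bigr\|^2.
\end{equation}

\section{Realizations}\label{secR}

\begin{Dn}
A realization of $\Theta$ is a bounded operator
\[
V=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\ \sP\oplus\sU\longrightarrow
\sP\oplus\sY,
\]
where the state space $\sP$ is a Krein space, such that \eqref{real} holds.
This means that $\Theta_0=D$ and $\Theta_n=CA^{n-1}B$ for $n\ge1$. The index
of the realization is $\ind_-\sP$. The realization is observable if
$\bigcap_{n\ge0}\ker CA^n=\{0\}$.
\end{Dn}

\begin{La}\label{basic}
If $V$ is a coisometric realization of $\Theta$, then
\begin{equation}\label{gram}
K_{mn}=CA^mA^{*n}C^*.
\end{equation}
Hence $\kappa(\Theta)\le\ind_-\sP$, with equality if $V$ is observable. If
$\kappa(\Theta)=\ind_-\sP<\infty$, then $\Theta$ has an observable
coisometric realization.
\end{La}

\begin{proof}
The equation $VV^*=I$ reads
\[
AA^*+BB^*=I,\qquad AC^*+BD^*=0,\qquad CC^*+DD^*=I.
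\]
These identities show that the right side of \eqref{gram} satisfies
\eqref{stein}. Let $\sP_0$ be the closed span of the ranges of the operators
$A^{*n}C^*$. Observability means that $\sP_0=\sP$, so the second assertion
follows from (K3). If $\kappa(\Theta)=\ind_-\sP<\infty$, then $\sP_0$
contains the negative part of a fundamental decomposition of $\sP$, and so is
a Pontryagin space. The operator $V^*$ restricts to an isometry from
$\sP_0\oplus\sY$ into $\sP_0\oplus\sU$. The adjoint of this restriction is an
observable coisometric realization of $\Theta$.
\end{proof}

The second lemma is the familiar dilation construction; compare \cite{davis}.

\begin{La}\label{dil}
If $\Theta$ has a realization $V$ with state space $\sP$, then it has a
coisometric realization with state space $\sP\oplus\ell^2(\sD)$ for some
Krein space $\sD$. If $V^*$ is a contraction, $\sD$ can be taken to be a
Hilbert space.
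\end{La}

\begin{proof}
Let $\sigma$ be the symmetry of $\sP\oplus\sY$ and let $H=(I-VV^*)\sigma$.
Then $H=H^\dagger$, and $H\ge0$ if $V^*$ is a contraction. Let $\sD$ be the
Hilbert space underlying $\sP\oplus\sY$, made into a Krein space by the
symmetry $\operatorname{sgn}H$, where $\operatorname{sgn}0=1$. The operator
$W=|H|^{1/2}:\sD\to\sP\oplus\sY$ satisfies $WW^*=H\sigma=I-VV^*$. Therefore
\[
V'\bigl((\xi,u),(d_0,d_1,\dots)\bigr)=
\bigl(V(\xi,u)+Wd_0,\ (d_1,d_2,\dots)\bigr)
\]
is a coisometry. It agrees with $V$ on $\sP\oplus\sU$, and so it is a
realization of $\Theta$.
\end{proof}

Every $\Theta$ has a realization in the Hilbert space of square summable
sequences in $\sY$. Indeed, fix $\rho>1/r$ and put
\[
A(y_n)_n=(\rho y_{n+1})_n,\qquad Bu=(\rho^{-n}\Theta_{n+1}u)_n,\qquad
C(y_n)_n=y_0,\qquad D=\Theta_0.
\]
By Lemma \ref{dil}, the following definition makes sense for every $\Theta$.

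\begin{Dn}
We denote by $\mu(\Theta)\in\mathbb N_0\cup\{\infty\}$ the least index of a
coisometric realization of $\Theta$.
\end{Dn}

\section{Generalized Schur functions}\label{secA}

We call an orthogonal decomposition $\sU=\sU'\oplus\sE$ into Krein spaces
\emph{admissible} if
\[
\ind_+\sE=0\qquad\text{and}\qquad\ind_-\sU'=\ind_-\sY.
\]
We write $|\sE|$ for the Hilbert space $(\sE,-[\cdot,\cdot])$. Note that
$\sU'$ and $\sY\oplus|\sE|$ have the same negative index.

\begin{Tm}\label{tmA}
Let $\sU$ and $\sY$ be arbitrary Krein spaces, and let
$\Theta\in\sS_\kappa(\sU,\sY)$. There exist an admissible decomposition
$\sU=\sU'\oplus\sE$ and an $\mathbf L(\sU',\sY\oplus|\sE|)$-valued function
\[
\Sigma(p)=\begin{pmatrix}\Sigma_1(p)\\\Sigma_2(p)\end{pmatrix}
=D+pC\star(I-pA)^{-\star}B,
\]
given by an observable coisometric realization of index $\kappa$, such that
\begin{equation}\label{repA}
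\Theta=\begin{pmatrix}\Sigma_1+F\star\Sigma_2&F\end{pmatrix}
\end{equation}
with $F=\Theta|_{\sE}$.

Conversely, take any admissible decomposition, any $\Sigma$ with a
coisometric realization of index $\kappa$, and any
$\mathbf L(\sE,\sY)$-valued function $F$ slice hyperholomorphic near $0$.
Then the function \eqref{repA} satisfies $\kappa(\Theta)\le\kappa$.
\end{Tm}

\begin{proof}
Given an admissible decomposition, we write $\Theta'=\Theta|_{\sU'}$ and
regard $F=\Theta|_\sE$ as acting on $|\sE|$. Because of the change of sign in
the form,
\begin{equation}\label{sign}
\Theta_n^*v=\Theta_n'^*v-F_n^*v,\qquad v\in\sY.
\end{equation}
Let $X=\begin{pmatrix}I&F\end{pmatrix}$, with coefficients
$X_n=\begin{pmatrix}\iota_nI&F_n\end{pmatrix}:\sY\oplus|\sE|\to\sY$. Then
\eqref{repA} says that $\Theta'=X\star\Sigma$. If this holds, then for small
real $x$ and $y$ we have
\[
I-\Theta(x)\Theta(y)^*=X(x)X(y)^*-\Theta'(x)\Theta'(y)^*
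=X(x)\bigl(I-\Sigma(x)\Sigma(y)^*\bigr)X(y)^*.
\]
With Lemma \ref{coef} this gives
\begin{equation}\label{XKX}
K_\Theta(x,y)=X(x)K_\Sigma(x,y)X(y)^*,\qquad\kappa(\Theta)\le\kappa(\Sigma).
\end{equation}
The converse statement now follows from Lemma \ref{basic}.

For the direct statement put $\sP=\sP(\Theta)$. Let $\sK$ be the Krein space
of quadruples $(f,w;g,u)\in\sP\times\sY\times\sP\times\sU$ with the quadratic
form
\[
[f,f]+[w,w]-[g,g]-[u,u].
\]
Let $\Gamma\subset\sK$ be the span of the vectors
\begin{equation}\label{gamma}
\gamma_n(v)=(k_{n-1}v,\ \iota_nv;\ k_nv,\ \Theta_n^*v),\qquad n\ge0,\ v\in\sY,
\end{equation}
where $k_{-1}=0$, and let
\[
\sB=\{(f,w;g,u)\in\sK:\ pf+w=g+\Theta u\}.
\]

\step{1}{The subspace $\Gamma$ is neutral. If $\sL$ is a maximal nonnegative
subspace containing $\Gamma$, then $\sL$ and $\sM=\sL^\perp$ both lie in
$\sB$.}

With $f_{-1}=0$, we have
\[
[(f,w;g,u),\gamma_n(v)]=[f_{n-1}+\iota_nw-g_n-\Theta_nu,\,v].
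\]
So $\Gamma^\perp=\sB$. Equation \eqref{stein} says that $\gamma_n(v)\in\sB$,
and hence $\Gamma$ is neutral. By (K1), $\sL$ exists and
$\Gamma\subset\sL\cap\sM$. Taking orthogonal complements proves the claim. We
fix such an $\sL$.

\step{2}{The map $\pi:\sL\to\sP\oplus\sY$, $\pi(f,w;g,u)=(f,w)$, is onto.}

Let $(f,w;g,u)\in\sM$. Since $\sM$ lies in $\sB$ and is nonpositive,
\[
w=g_0+\Theta_0u,\qquad f_n=g_{n+1}+\Theta_{n+1}u,\qquad
[f,f]\le[g,g]+[u,u]-[w,w].
\]
By \eqref{norm} it follows that $\|f\|^2+\|w\|^2\le c(\|g\|^2+\|u\|^2)$ on
$\sM$. So $(g,u)\mapsto(f,w)$ is a well defined bounded operator on a
subspace of $\sP\oplus\sU$. Extend it to a bounded operator
$S:\sP\oplus\sU\to\sP\oplus\sY$. For $a\in\sP\oplus\sY$, the vector
$(a;S^*a)$ is orthogonal in $\sK$ to every vector $(Sb;b)$. Hence it belongs
to $\sM^\perp=\sL$, and $\pi$ maps it to $a$.

\step{3}{Let $\sL_0=\ker\pi$. The map $\Psi:\sL_0\to\sU_-$,
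$\Psi(0,0;g,u)=u_-$, has closed range and finite dimensional kernel, and
$\operatorname{codim}\ran\Psi=\dim\ker\Psi+\ind_-\sY$.}

The positive part of $\sK$ is $\sP_+\times\sY_+\times\sP_-\times\sU_-$, and
by (K1) the space $\sL$ projects isomorphically onto it. Therefore the map
\[
\sL\longrightarrow\sP\oplus\sY\oplus\sU_-,\qquad
(f,w;g,u)\mapsto(f_++g_-,\ w,\ u_-)
\]
is injective, and its range is a closed complement of $\sY_-$. So it is
semi-Fredholm of index $-\ind_-\sY$. Since $\dim\sP_-<\infty$, the map
$(f,w;g,u)\mapsto(f,w,u_-)$ is a finite rank perturbation of it, and by (K4)
it is semi-Fredholm of the same index. Use the right inverse of $\pi$ found
in Step 2 to identify $\sL$ with $(\sP\oplus\sY)\times\sL_0$. The latter map
then takes the form
\[
\begin{pmatrix}I&0\\ \ast&\Psi\end{pmatrix}.
\]
Hence $\Psi$ is semi-Fredholm of index $-\ind_-\sY\le0$, as claimed.

\step{4}{There is an admissible decomposition $\sU=\sU'\oplus\sE$ such that
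the map which sends $(0,0;g,u)$ to the $\sE$-component of $u$ is a bijection
of $\sL_0$ onto $\sE$.}

On $\sL_0\subset\sB$ we have $g=-\Theta u$, so an element of $\sL_0$ is
determined by $u$. Thus $\ker\Psi$ is identified with a finite dimensional
subspace $\sN$ of $\sU_+$. By Step 3 there is an operator
$G:\sU_+\to\sU_-$, with $\|G\|<1$, which maps $\sN$ injectively into
$\sU_-\ominus\ran\Psi$ and vanishes on $\sU_+\ominus\sN$. The subspace
$\sE_1=\ran\Psi\oplus\ran G$ is closed and has codimension $\ind_-\sY$ in
$\sU_-$.

The map $\Psi'(0,0;g,u)=u_-+Gu_+$ is a bijection of $\sL_0$ onto $\sE_1$.
Indeed, if $u_-+Gu_+=0$, then both terms vanish, so $u\in\sN$ and $u=0$.
Moreover $\Psi'(\ker\Psi)=\ran G$, and consequently the range of $\Psi'$ also
contains $\ran\Psi$.

Now put
\[
\sE=\{e+G^*e:\ e\in\sE_1\},\qquad \sU'=\sE^\perp.
\]
By (K2), $(I+G^*)\sU_-$ is the negative part of a fundamental decomposition
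of $\sU$. It contains $\sE$ as a closed subspace of codimension $\ind_-\sY$.
So $\sU=\sU'\oplus\sE$ is admissible, and we take
$\sU'_-=(I+G^*)\sU_-\ominus\sE$. Finally,
\[
[u,e+G^*e]=[u_-+Gu_+,e],\qquad e\in\sE_1.
\]
By the Riesz representation theorem in $|\sE|$ and in $|\sE_1|$, the
$\sE$-component of $u$ is the image of $u_-+Gu_+\in\sE_1$ under a fixed
isomorphism of $\sE_1$ onto $\sE$. This proves the claim.

\step{5}{There is an operator
$V:\sP\oplus\sU'\to\sP\oplus\sY\oplus|\sE|$ such that $V$ and $V^*$ are
contractions, and $V$ realizes a function $\Sigma$ with
$\Theta'=X\star\Sigma$.}

Write $u=u'-e$ with $u'\in\sU'$ and $e\in\sE$. The map
\begin{equation}\label{swap}
(f,w;g,u'-e)\longmapsto\bigl((f,w,e),\ (g,u')\bigr)
\end{equation}
identifies $\sK$ with $(\sP\oplus\sY\oplus|\sE|)\times(\sP\oplus\sU')$,
endowed with the difference of the two forms. By Steps 2 and 4, $\sL$
projects bijectively onto the first factor. Being closed, it is the graph of
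a bounded operator, which we call $V^*$. Then $\sM=\sL^\perp$ consists of the
pairs $(Vb,b)$ with $b\in\sP\oplus\sU'$. Since $\sL$ is nonnegative and $\sM$
is nonpositive, $V^*$ and $V$ are contractions.

Let $A,B,C,D$ be the entries of $V$, and let $\Sigma$ be the function which
$V$ realizes. By \eqref{sign}, the inclusion $\gamma_n(v)\in\sL$ reads
$V^*(k_{n-1}v,X_n^*v)=(k_nv,\Theta_n'^*v)$. Taking adjoints, we get
\[
k_n^*=k_{n-1}^*A+X_nC,\qquad \Theta'_n=k_{n-1}^*B+X_nD.
\]
Hence $k_n^*=\sum_{j\le n}X_jCA^{n-j}$ and
\[
\Theta'_n=\sum_{j<n}X_jCA^{n-1-j}B+X_nD,
\]
which is the $n$-th coefficient of $X\star\Sigma$.

\step{6}{The function $\Sigma$ has an observable coisometric realization of
index $\kappa$.}

By Lemma \ref{dil}, $\Sigma$ has a coisometric realization of index
$\ind_-\sP=\kappa$. By \eqref{XKX} and Lemma \ref{basic},
$\kappa\le\kappa(\Sigma)\le\kappa$. The last part of Lemma \ref{basic} ends
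the proof.
\end{proof}

If $\ind_-\sU=\ind_-\sY<\infty$, an admissible decomposition has
$\sE=\{0\}$, and so $\Theta=\Sigma$. If $\ind_-\sU<\ind_-\sY$, there is no
admissible decomposition, and all the classes $\sS_\kappa(\sU,\sY)$ are
empty. The proof also gives two inclusions, which are the key to the next
section.

\begin{Cy}\label{incl}
If $\kappa(\Theta)<\infty$, then
\[
p\sP(\Theta)+\sY\subset\sP(\Theta)+\Theta\sU,\qquad
R_0\sP(\Theta)\subset\sP(\Theta)+(R_0\Theta)\sU.
\]
In particular $\sP(\Theta)+\sR(\Theta)$ is invariant under $R_0$.
\end{Cy}

\begin{proof}
The first inclusion follows from Step 2, since $\sL\subset\sB$. For the
second, let $g\in\sP(\Theta)$ and $(f,w,e)=V(g,0)$, with $V$ as in Step 5. By
\eqref{swap}, $(f,w;g,-e)\in\sM\subset\sB$. Thus $R_0g=f+R_0\Theta e$.
\end{proof}

\begin{Rk}\label{rkE}
The decomposition in Theorem \ref{tmA} cannot be fixed in advance. Let
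$J_2=1$, $J_1=\diag(1,-1)$ and
$\Theta(p)=\begin{pmatrix}\sqrt2&p\end{pmatrix}$. Then $K_\Theta=-1$ and
$\kappa=1$. Suppose that \eqref{repA} holds with $\sE$ the second coordinate
axis, and that $V$ is a coisometric realization of $\Sigma$ of index $1$. Put
$\xi_0=C^*X_0^*$ and $\xi_1=A^*\xi_0+C^*X_1^*$. By \eqref{gram} and
\eqref{XKX}, $[\xi_0,\xi_0]=-1$, while $\xi_1$ is neutral and orthogonal to
$\xi_0$. So $\xi_1=0$. But then $V^*(\xi_0,X_1^*)=(\xi_1,\Theta_1'^*)=0$,
which is impossible for an isometry.
\end{Rk}

\section{The least index of a realization}\label{secB}

\begin{Tm}\label{tmB}
Let $\sU$ and $\sY$ be arbitrary Krein spaces, and let $\Theta$ be an
$\mathbf L(\sU,\sY)$-valued function slice hyperholomorphic near $0$. For all
sufficiently small $\varepsilon>0$,
\[
\mu(\Theta)=\sq_-K_\Theta^\varepsilon=\kappa(\Theta)+\delta(\Theta),
\]
where the sum is understood to be $\infty$ if $\kappa(\Theta)=\infty$.
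\end{Tm}

\begin{proof}
We write $\mu,\kappa,\delta$ for the three numbers, and prove in turn that
$\mu\ge\sq_-K^\varepsilon_\Theta$, that
$\sq_-K^\varepsilon_\Theta\ge\kappa+\delta$, and that $\kappa+\delta\ge\mu$.

\step{1}{For small $\varepsilon$ we have $\sq_-K_\Theta^\varepsilon\le\mu$.}

We may assume that $\mu<\infty$. Take a coisometric realization of index
$\mu$. By \eqref{gram}, for small $\varepsilon$ the coefficients of
$K^\varepsilon_\Theta$ are $CA^m(I-W_\varepsilon)A^{*n}C^*$, where
\[
W_\varepsilon=\sum_{j\ge1}\varepsilon^jA^{j-1}B\sigma B^*A^{*(j-1)}.
\]
As $\varepsilon\to0$ we have $\|W_\varepsilon\|\to0$. Once
$\|W_\varepsilon\|<1$, the form $[(I-W_\varepsilon)\xi,\xi]$ is nonnegative
on $\sP_+$, which has codimension $\mu$. So $Q^\varepsilon$ has at most $\mu$
negative squares.

\step{2}{For $0<\varepsilon<r^2$ we have
$\sq_-K_\Theta^\varepsilon\ge\kappa+\delta$.}

If $\kappa=\infty$ this follows from \eqref{Qeps}. Otherwise let
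$t\le\delta$ be finite. Choose series $h_i=R_0^{j_i}\Theta u_i$, with
$j_i\ge1$ and $1\le i\le t$, which are linearly independent modulo
$\sP(\Theta)$. For a finitely supported sequence $v$ put
\[
kv=\sum_nk_nv_n,\qquad
\lambda_i(v)=\sum_n[v_n,(h_i)_n]=\Bigl[\sum_n\Theta^*_{n+j_i}v_n,\,u_i\Bigr].
\]
By \eqref{Qeps} there is $c>0$ such that
\[
Q^\varepsilon(v,v)\le[kv,kv]-c\sum_i|\lambda_i(v)|^2.
\]
Give $\sP(\Theta)\oplus\HH^t$ the form $[f,f]-c|a|^2$, of index $\kappa+t$.
By (K3) it is enough to show that the vectors $(kv,\lambda(v))$ are dense in
this space. If $(f,a)$ is orthogonal to all of them, then
\[
\sum_n\Bigl[v_n,\ f_n-c\sum_i(h_i)_na_i\Bigr]=0\quad\text{for all }v.
\]
So $f=c\sum_ih_ia_i$. By the choice of the $h_i$, we get $a=0$ and $f=0$.

In the remaining steps we assume that $\kappa+\delta<\infty$, and construct a
coisometric realization of this index. Write
\[
\sX=\sP(\Theta)+\sR(\Theta)=\sP(\Theta)\dotplus\sZ,\qquad\dim\sZ=\delta.
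\]
We give $\sZ$ any positive inner product and declare it orthogonal to
$\sP(\Theta)$. Then $\sX$ is a Pontryagin space, on which the maps
$c_n:f\mapsto f_n$ are continuous. We have $c_n^*v-k_nv\in\sZ$. On $\sX$ we
also consider the degenerate form
\[
[f+z,g+z']_0=[f,g]_{\sP(\Theta)},\qquad f,g\in\sP(\Theta),\quad z,z'\in\sZ.
\]

\step{3}{There is a bounded injective operator
$T_0:\sX\oplus\sY\to\sX\oplus\sU$ which preserves inner products when $\sX$
carries $[\cdot,\cdot]_0$, and such that, with $c_{-1}=0$,}
\begin{equation}\label{T0}
T_0(c_{n-1}^*v,\ \iota_nv)=(c_n^*v,\ \Theta_n^*v),\qquad n\ge0,\ v\in\sY.
\end{equation}

Define $V_0:\sX\oplus\sU\to\sX\oplus\sY$ by
\begin{equation}\label{backward}
V_0(g,u)=(R_0g+R_0\Theta u,\ g(0)+\Theta(0)u).
\end{equation}
In other words, $V_0(g,u)=(f,w)$ means that $pf+w=g+\Theta u$. By Corollary
\ref{incl} the operator $V_0$ is well defined. It is closed, hence bounded.
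By the same corollary its range contains $\sP(\Theta)\oplus\sY$. For $j\ge1$,
\[
pR_0^j\Theta u+\Theta_{j-1}u=R_0^{j-1}\Theta u\in\sX+\Theta\sU,
\]
so the range also contains $(R_0^j\Theta u,\Theta_{j-1}u)$. Thus $V_0$ is
onto, and $T_0=V_0^*$ is injective.

If $V_0(g,u)=(f,w)$, then $c_{n-1}f+\iota_nw=c_ng+\Theta_nu$. Taking
adjoints gives \eqref{T0}. The vectors $(c_{n-1}^*v,\iota_nv)$ span a dense
subspace of $\sX\oplus\sY$. When the $\sZ$-components are removed, the
argument and the value in \eqref{T0} become the two halves of the vector
$\gamma_n(v)$ in \eqref{gamma}. Since $\Gamma$ is neutral, $T_0$ preserves
the degenerate inner products on this dense subspace, and hence everywhere.

\step{4}{There is a Pontryagin space $\sP$ of index $\kappa+\delta$ which
contains $(\sX,[\cdot,\cdot]_0)$, and such that $T_0$ extends to an isometry
$T:\sP\oplus\sY\to\sP\oplus\sU$.}

We argue as in Witt's extension theorem. Let $z_1,\dots,z_\delta$ be a basis
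of $\sZ$. Adjoin new vectors $z_1',\dots,z'_\delta$, orthogonal to
$\sP(\Theta)$ and spanning a space $\sZ'$. Declare $\sZ$ and $\sZ'$ to be
neutral, and $([z_i,z_j'])$ to be the identity matrix. Then
\begin{equation}\label{state}
\sP=\sP(\Theta)\oplus(\sZ\dotplus\sZ')
\end{equation}
is a Pontryagin space of index $\kappa+\delta$. It induces on $\sX$ the form
$[\cdot,\cdot]_0$ and the original topology.

The restriction of $T_0$ to $\sP(\Theta)\oplus\sY$ is an isometry into
$\sP\oplus\sU$. By (K2), the orthogonal complement $\sG$ of its range is a
Krein space. By Step 3 the vectors $e_i=T_0z_i$ belong to $\sG$, are linearly
independent, and span a neutral subspace. Since $\sG$ is nondegenerate, there
are $a_1,\dots,a_\delta\in\sG$ such that $([e_i,a_j])$ is the identity
matrix. Put
\[
e_j'=a_j-\frac12\sum_ie_i[a_j,a_i].
\]
Then $[e_i,e_j']=[e_i,a_j]$ and
\[
[e_j',e_l']=[a_j,a_l]-\tfrac12[a_j,a_l]-\tfrac12\overline{[a_l,a_j]}=0.
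\]
So $Tz_j'=e_j'$ defines the required extension.

\step{5}{The coisometry $V=T^*$ is a realization of $\Theta$.}

Let $A,B,C,D$ be the entries of $V$, and let $\xi_n(v)$ be the vector
$c_n^*v\in\sX$, viewed in $\sP$. For $n=0$, \eqref{T0} gives
$C^*v=\xi_0(v)$ and $D=\Theta_0$. For $n\ge1$ it gives
$A^*\xi_{n-1}(v)=\xi_n(v)$ and $B^*\xi_{n-1}(v)=\Theta_n^*v$. Hence
$B^*A^{*(n-1)}C^*=\Theta_n^*$, as required.
\end{proof}

We can now say exactly which functions satisfy the conclusion of
\cite[Theorem 9.2]{acs}.

\begin{Cy}\label{obs}
For $\Theta\in\sS_\kappa(\sU,\sY)$ the following are equivalent:
\begin{enumerate}
\item $\Theta$ has an observable coisometric realization in some Krein space;
\item $\Theta$ has a coisometric realization of index $\kappa$;
\item $\delta(\Theta)=0$;
\item $R_0\Theta u\in\sP(\Theta)$ for every $u\in\sU$.
\end{enumerate}
In this case \eqref{backward} is an observable coisometric realization in
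$\sP(\Theta)$. The conditions hold whenever $\ind_-\sU=\ind_-\sY<\infty$.
\end{Cy}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{basic}, and (2) and (3)
by Theorem \ref{tmB}. Clearly (3) implies (4). If (4) holds, then
$\sP(\Theta)$ is $R_0$-invariant by Corollary \ref{incl}, and (3) follows.
When $\delta(\Theta)=0$ the preceding proof gives $V=V_0$, which is
observable because $CA^nf=f_n$. The last assertion follows from Theorem
\ref{tmA}.
\end{proof}

Let $\widetilde\Theta(p)=\sum p^n\Theta_n^*$. An operator $V$ realizes
$\Theta$ if and only if $V^*$ realizes $\widetilde\Theta$. So the least index
of an \emph{isometric} realization of $\Theta$ is
$\kappa(\widetilde\Theta)+\delta(\widetilde\Theta)$. A \emph{unitary}
realization of finite index can exist only if $\kappa(\Theta)$ and
$\kappa(\widetilde\Theta)$ are both finite. To complete the picture we show
that no defect appears then. For complex scalars this belongs to the circle
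of results of \cite{adrs,adrs2}, and we do not claim it as new in that case.

\begin{Cy}
If $\kappa(\Theta)$ and $\kappa(\widetilde\Theta)$ are finite, then they are
equal, $\delta(\Theta)=0$, and $\Theta$ has a unitary realization of index
$\kappa(\Theta)$.
\end{Cy}

\begin{proof}
We use the notation of the proof of Theorem \ref{tmA}, and write $W_{--}$ for
the entry of an operator $W$ between the negative parts. The operator $V$ of
Step 5 there and its adjoint are contractions. So $V_{--}$ and its adjoint
are bounded below, and
\[
V_{--}:\sP_-\oplus\sU'_-\longrightarrow\sP_-\oplus\sY_-
\]
is invertible. As $\dim\sP_-<\infty$, the operator $\Sigma_1(0)_{--}$ is
Fredholm of index $0$. Now
\[
\Theta_0(u'+e)=\Sigma_1(0)u'+F(0)\bigl(\Sigma_2(0)u'+e\bigr).
\]
Hence the entry of $\Theta_0$ from $\sU_-'\oplus\sE=(I+G^*)\sU_-$ to $\sY_-$
is semi-Fredholm of index $\dim\sE$. Since $G$ has finite rank, the same is
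true of $(\Theta_0)_{--}$. Applied to $\widetilde\Theta$, this argument shows
that the adjoint of $(\Theta_0)_{--}$ also has nonnegative index. Thus
$\sE=\{0\}$, and $V$ realizes $\Theta$.

Let $V'$ be the coisometric realization given by Lemma \ref{dil}. It has
index $\kappa(\Theta)$, so $\delta(\Theta)=0$. Since $V'_{--}=V_{--}$ is
invertible, $V'^*(\sP_-\oplus\sY_-)$ is a maximal nonpositive subspace. The
space $\ker V'$ is orthogonal to it, and so is a Hilbert space by (K1) and
(K2). Add $\ell^2(\ker V')$ to the state space and put
\[
V''\bigl(b,(n_0,n_1,\dots)\bigr)=
\bigl(V'b,\ ((I-V'^*V')b,n_0,n_1,\dots)\bigr).
\]
This is a unitary realization of $\Theta$ of index $\kappa(\Theta)$. Lemma
\ref{basic}, applied to its adjoint, gives
$\kappa(\widetilde\Theta)\le\kappa(\Theta)$. Equality follows by symmetry.
\end{proof}

\section{The matrix-valued case}\label{secM}

In this section $\sU=\HH^M_{J_1}$ and $\sY=\HH^N_{J_2}$, with $M,N\ge1$, and
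$\nu_i=\sq_-J_i$. We write $\mathbf H_2$ for the Hardy space of series with
square summable quaternionic coefficients. Kernels are written in the form
\eqref{kernel}, at real points $x,y$. We use two standard facts on the sum of
two kernels. If both are positive, the space of the sum is the sum of the two
spaces. If the two Pontryagin spaces meet only at $0$, the space of the sum
is their orthogonal direct sum.

\begin{Tm}\label{tmC}
Let $\Omega$ be the set of the pairs $(\kappa(\Theta),\delta(\Theta))$, where
$\Theta$ runs through the functions with $\kappa(\Theta)<\infty$.
\begin{enumerate}
\item If $\nu_1<\nu_2$, then $\Omega$ is empty.
\item If $\nu_1=\nu_2$, then $\Omega=\mathbb N_0\times\{0\}$.
\item If $\nu_1>\nu_2$ and $(J_1,J_2)\ne(-I,I)$, then
$\Omega=\mathbb N_0\times(\mathbb N_0\cup\{\infty\})$.
\item If $(J_1,J_2)=(-I,I)$, then $\Omega=\{(0,0),(0,\infty)\}$. In this case
$\delta(\Theta)=0$ if and only if $\Theta\star W=G$ for some matrices $W$ and
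$G$ with entries in $\mathbf H_2$ and with $W(0)=I_M$.
\end{enumerate}
\end{Tm}

\begin{proof}
Item (1), and the vanishing of $\delta$ in (2), follow from Theorem \ref{tmA}
and Corollary \ref{obs}. Fix $\kappa\in\mathbb N_0$ and
$\delta\in\mathbb N_0\cup\{\infty\}$. Let $s(p)=p^\delta$ if $\delta$ is
finite. If $\delta=\infty$, let $s$ be the series with the real Taylor
coefficients of the inner function $\exp\frac{z+1}{z-1}$. Multiplication by
$s$ is an isometry of $\mathbf H_2$, and $s\mathbf H_2$ has kernel
$s(x)s(y)/(1-xy)$. The series $R_0^js$, $j\ge1$, are orthogonal to
$s\mathbf H_2$. They span a space of dimension $\delta$; for $\delta=\infty$
this is Kronecker's theorem, since $s$ is not rational.

\step{1}{The pair $(\kappa,\delta)$ occurs for $J_2=-1$ and $J_1=-I_2$.}

Let $\Theta=\begin{pmatrix}p^\kappa&p^\kappa s\end{pmatrix}$. Its kernel is
\[
-\sum_{n<\kappa}x^ny^n+\frac{x^\kappa s(x)\,y^\kappa s(y)}{1-xy}.
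\]
So $\sP(\Theta)$ is the direct sum of a negative space, made of the
polynomials of degree less than $\kappa$, and of the Hilbert space
$p^\kappa s\mathbf H_2$. Thus $\kappa(\Theta)=\kappa$. The space
$\sR(\Theta)$ contains these polynomials, has dimension $\kappa+\delta$, and
is orthogonal to $p^\kappa s\mathbf H_2$ in $\mathbf H_2$. Hence
$\delta(\Theta)=\delta$.

\step{2}{The pair $(\kappa,\delta)$ occurs for $J_2=1$ and
$J_1=\diag(1,-1)$.}

Let $\theta(p)=(2-p)^\kappa(2p-1)^{-\kappa}$ and
$\Theta=\begin{pmatrix}\theta&s\end{pmatrix}$. The kernel is
\[
\frac{1-\theta(x)\theta(y)}{1-xy}+\frac{s(x)s(y)}{1-xy}
=-3\sum_{i<\kappa}\varphi_i(x)\varphi_i(y)+\frac{s(x)s(y)}{1-xy},
\]
where $\varphi_i(p)=(2-p)^i(2p-1)^{-i-1}$. The span $\sF$ of the $\varphi_i$
consists of the functions $(2p-1)^{-\kappa}h(p)$, with $h$ a polynomial of
degree less than $\kappa$. Its nonzero elements have a pole at $1/2$, so
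$\sF\cap\mathbf H_2=\{0\}$. Therefore $\sP(\Theta)=\sF\oplus s\mathbf H_2$
and $\kappa(\Theta)=\kappa$. Since $R_0^j\theta\in\sF$ for $j\ge1$, we get
$\delta(\Theta)=\delta$.

\step{3}{Items $(2)$ and $(3)$ hold.}

Let $\sU''$ and $\sY''$ be finite dimensional Krein spaces with
$\ind_-\sU''\ge\ind_-\sY''$. Choose $D:\sU''\to\sY''$ such that $D^*$ is
isometric on $\sY_-''$ and zero on $\sY''_+$. The constant function $D$ has a
positive kernel, and $\sR(D)=\{0\}$. So passing from $\Theta$ to
$\Theta\oplus D$ changes neither $\kappa$ nor $\delta$.

In case (3), if $\nu_2\ge1$, then $\nu_1\ge2$, and we enlarge in this way the
example of Step 1. If $\nu_2=0$, then $J_1$ has eigenvalues of both signs,
and we enlarge the example of Step 2. In case (2) we enlarge the function
$p^\kappa$, with $J_1=J_2=-1$, if $\nu_2\ge1$, and the function $\theta$,
with $J_1=J_2=1$, if $\nu_2=0$.

\step{4}{Item $(4)$ holds.}

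The kernel is $(I+\Theta(x)\Theta(y)^\dagger)/(1-xy)$. It is positive for
every $\Theta$, and
\[
\sP(\Theta)=\mathbf H_2^N+\Theta\star\mathbf H_2^M.
\]
If $\Theta\star W=G$ as in the statement, then
$R_0\Theta=R_0G-\Theta\star R_0W$, and $\delta(\Theta)=0$ by Corollary
\ref{obs}. Conversely, suppose only that $\delta(\Theta)<\infty$. Then there
are $k\ge1$, real numbers $a_1,\dots,a_k$ with $a_k=1$, and matrices
$G_1,W_1$ with entries in $\mathbf H_2$, such that
\[
\sum_{j=1}^ka_jR_0^j\Theta=G_1+\Theta\star W_1.
\]
Multiply by $p^k$, and note that $p^kR_0^j\Theta-p^{k-j}\Theta$ is a
polynomial. It follows that $\Theta\star W$ has entries in $\mathbf H_2$,
where
\[
W=\sum_{j=1}^ka_jp^{k-j}I_M-p^kW_1,\qquad W(0)=I_M.
\]
This proves the criterion, and shows that $\delta(\Theta)\in\{0,\infty\}$.

The function $\Theta=0$ has defect $0$. Finally, let $\Theta$ have the
$(1,1)$ entry $\psi(p)=\sum_{n\ge1}(2p)^{n!}$ and all other entries zero. If
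$\Theta\star W=G$, take the real parts of the coefficients in the $(1,1)$
entry. This writes $\psi(z)$ as a quotient of two functions analytic in the
unit disk. That is impossible, since $|z|=1/2$ is a natural boundary of
$\psi$. So $\delta(\Theta)=\infty$.
\end{proof}

The next proposition gives two more ways to compute $\mu(\Theta)$.

\begin{Pn}
Let $\kappa(\Theta)<\infty$ and $d=\nu_1-\nu_2$.
\begin{enumerate}
\item $\mu(\Theta)$ is the least value of
$\kappa\left(\begin{smallmatrix}\Theta\\\Phi\end{smallmatrix}\right)$, taken
with respect to $J_1$ and $J_2\oplus(-I_d)$, over all
$\HH^{d\times M}$-valued functions $\Phi$ slice hyperholomorphic near $0$.
\item Suppose that $M_\Theta:f\mapsto\Theta\star f$ is bounded from
$\mathbf H_2^M$ to $\mathbf H_2^N$, and that
$\mathbf P=J_2-M_\Theta J_1M_\Theta^\dagger$ is a Fredholm operator, where
$J_1$ and $J_2$ act on the coefficients. Then
$\delta(\Theta)=\dim\ker\mathbf P$. So $\mu(\Theta)$ is the number of
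nonpositive eigenvalues of $\mathbf P$, counted with multiplicity.
\end{enumerate}
\end{Pn}

\begin{proof}
(1) Let $V$ be a coisometric realization of $\Theta$ of finite index $m$. By
(K2), $\ind_-\ker V=d$. Take an isometry $W:\HH^d_{-I}\to\ker V$. Then
$\left(\begin{smallmatrix}V\\W^*\end{smallmatrix}\right)$ is a coisometric
realization of index $m$ of a function
$\left(\begin{smallmatrix}\Theta\\\Phi\end{smallmatrix}\right)$, whose kernel
therefore has at most $m$ negative squares. Conversely, suppose that the
kernel of $\left(\begin{smallmatrix}\Theta\\\Phi\end{smallmatrix}\right)$ has
$m<\infty$ negative squares. By Corollary \ref{obs} this function has a
coisometric realization of index $m$. Deleting the last $d$ rows gives one of
$\Theta$.

(2) The block matrix of $\mathbf P$ is the matrix of the coefficients of
\eqref{kernel}. As $\ran\mathbf P$ is closed, it is a Pontryagin space for
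the form $[\mathbf Pa,\mathbf Pb]=\langle\mathbf Pa,b\rangle$, and it has
reproducing kernel \eqref{kernel}. So $\sP(\Theta)=\ran\mathbf P$. The space
$\sP(\Theta)+\sR(\Theta)$ lies between $\ran\mathbf P$ and $\mathbf H_2^N$,
and so it is closed and of finite codimension. By Corollary \ref{incl} its
orthogonal complement in $\mathbf H_2^N$ is invariant under multiplication by
$p$. Being finite dimensional, this complement is $\{0\}$. Hence
$\delta(\Theta)=\operatorname{codim}\ran\mathbf P=\dim\ker\mathbf P$.
\end{proof}

We end with the finite dimensional case. The number
$\deg\Theta=\dim\sR(\Theta)$ is the rank of the Hankel matrix of $\Theta$,
that is, its McMillan degree. It is finite exactly when $\Theta$ is rational.

\begin{Tm}
Let $\kappa(\Theta)<\infty$.
\begin{enumerate}
\item The least dimension of the state space of a coisometric realization of
$\Theta$ is $\dim\sP(\Theta)+2\delta(\Theta)$.
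\item We have $\mu(\Theta)\le\deg\Theta$. In particular, every rational
function of the class has a coisometric realization in a Pontryagin space.
\end{enumerate}
\end{Tm}

\begin{proof}
(1) If $\delta(\Theta)<\infty$, the space \eqref{state} has the stated
dimension. Conversely, let a coisometric realization have a finite
dimensional state space $\sP$. By \eqref{gram}, $\sP(\Theta)$ is finite
dimensional, and so it is the span of the series $\sum_mp^mK_{mn}v$. Reverse
the signs of the forms of $\sU$, $\sY$ and $\sP$. The realization remains
coisometric, and the operators $K_{mn}$ do not change. So $\sP(\Theta)$ keeps
its elements, its form changes sign, and $\delta(\Theta)$ is unchanged.
Theorem \ref{tmB}, applied before and after the change of signs, gives
$\ind_\pm\sP\ge\ind_\pm\sP(\Theta)+\delta(\Theta)$. Adding the two
inequalities proves (1).

(2) Let $\deg\Theta<\infty$. For a finitely supported sequence $v$ and
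$i\in\mathbb Z$, put $u_i(v)=\sum_{n\ge\max(i,0)}\Theta_{n-i}^*v_n$. By
\eqref{stein},
\[
Q(v,w)=\sum_{n\ge0}[v_n,w_n]-\sum_{i\ge0}[u_i(v),u_i(w)].
\]
Let $\sN$ be the space of sequences $v$ with $u_i(v)=0$ for all $i<0$. This
condition says that $\sum_n[v_n,h_n]=0$ for all $h\in\sR(\Theta)$. So $\sN$
has codimension at most $\deg\Theta$. By \eqref{Qeps}, $Q^\varepsilon=Q$ on
$\sN$.

Let $v\in\sN$ be supported in $\{0,\dots,L-1\}$. Then $(u_i(v))_{i\in\mathbb
Z}$ is supported in the same set. Hence the translates of $v$ by
$0,L,2L,\dots$ are pairwise $Q$-orthogonal, and $Q$ takes the value $Q(v,v)$
on each of them. Since $\kappa(\Theta)<\infty$, this forces $Q(v,v)\ge0$.
Thus $Q^\varepsilon$ is nonnegative on $\sN$, and
$\sq_-K_\Theta^\varepsilon\le\deg\Theta$. Theorem \ref{tmB} gives (2).
\end{proof}

The bound in (2) is attained for all finite $\kappa$ and $\delta$ by the
functions $\begin{pmatrix}p^\kappa&p^{\kappa+\delta}\end{pmatrix}$ of Step 1
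in the proof of Theorem \ref{tmC}. Under \eqref{equal}, item (1) shows that a
finite dimensional $\sP(\Theta)$ forces $\Theta$ to be rational, as is proved
in \cite[Section 9]{acs}. Without \eqref{equal} this too fails.

\begin{Ex}
Let $J_2=1$ and $J_1=\diag(1,1,-1)$. For a nonzero convergent series $h$ with
real coefficients put
\[
\Theta(p)=\begin{pmatrix}1&ph(p)&h(p)\end{pmatrix}.
\]
The kernel is $h(x)h(y)$. So $\kappa(\Theta)=0$, and $\sP(\Theta)$ is the one
dimensional Hilbert space spanned by $h$. If $h(p)=p^n$, then
$\delta(\Theta)=n$, and the smallest coisometric realization has dimension
$2n+1$ and index $n$. If $h(p)=e^p$, then $\delta(\Theta)=\infty$. In this
case $\Theta$ is entire and its kernel is positive of rank one, but it has no
coisometric realization in any Pontryagin space.
\end{Ex}

\end{document}
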